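# Strategies as Proofs via Initial Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Churchill, Laird and McCusker showed that each bounded uniform winning strategy on a function-free sequent of their logic WS1 is the denotation of a unique analytic proof, and that total strategies correspond to infinitary analytic proofs. We give a short, elementary proof of both results. Once all equalities between its variables are decided, a context has an initial model. Uniformity forces Player's opening choice in every model to be the image of his choice in that one, and the choices available there are exactly the applicable proof rules. This gives one bijection between the strategies on a sequent and the rules applied to strategies on their premises. Induction then yields the finite theorem, and truncation the infinitary one.

## 1. Introduction

A game model is *fully complete* for a logic when all of its strategies come from proofs [1]. The first-order logic WS1 of Churchill, Laird and McCusker [7] was designed to have this property for history-sensitive strategies, the kind that interpret imperative programs. Its sequents denote families of games, one for each first-order model, and its proofs denote uniform families of strategies. The main theorem of [7] recovers a unique cut-free proof from each bounded family.

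The difficulty is that a proof must commit to one disjunct, or to one variable as a witness, whereas a family of strategies makes a separate choice in every model. In this paper we show that a single model settles all such choices, and we organise the completeness proof around that fact.

### 1.1. Related Work

The games descend from those of Blass [2], and the sequoid connective is due to Laird [10]. Full completeness was proved for a precursor of WS1 in [5], and for the first-order logic in [4, 6, 7]. We know of no other proofs, and our comparisons are with the journal version [7]. Laurent [11] proves full completeness for a different first-order game model, whose moves carry syntactic terms.

We keep from [7] the plan of reading the last rule of a proof off a strategy, which goes back to definability arguments such as [9]. The game isomorphisms, the reason why proof search terminates, and the idea of totality up to a given depth also come from [7]. Even the model we use occurs there (Proposition 7.3), as a witness that a context is satisfiable and as a place to name Player's choice. Its initiality is not used.

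Turning a set of atoms into a model that maps into every other is a standard device, familiar as the canonical database of a conjunctive query [3]. It is equally standard to view infinite trees as limits of their truncations [12], and to approximate proofs by partial ones [8].

### 1.2. Contribution

The theorems are those of [7]. The proof is simpler in three respects.

- **Uniform choice.** In [7, §7.1], models are amalgamated to show that they agree on a disjunct. A further argument, using two embeddings into an enlarged model, shows that witnesses are values of variables. Here one application of uniformity, from the initial model, handles disjunctions, witnesses and atoms together.
- **Existence and uniqueness.** In [7, §§7.2–7.5], a reification procedure is defined rule by rule, and two calculations show it to be inverse to the semantics. Here both directions are one bijection, with one argument for each polarity.
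- **Infinite proofs.** In [7, §7.6], totality, soundness and uniqueness are established separately, using domains, coalgebras and a six-component induction measure. Here they follow from the same bijection at finite depths.

Sections 2–4 set out the definitions and verify the isomorphisms on which they rest. Section 5 contains the proof, which assumes no result of [7].

## 2. Games and Strategies

**Definition.** A *game* has a set of moves, each belonging to Opponent or to Player, and a polarity: *negative* if Opponent starts and *positive* if Player starts. It also has a nonempty prefix-closed set of *plays*. These are finite sequences of moves in which the two participants alternate, beginning with the starter.

**Definition.** Let $k\in\mathbb N\cup\{\infty\}$. A *$k$-strategy* is a set $\sigma$ of plays, each ending in a Player move and containing at most $k$ Player moves, such that:

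1. if a prefix of a member of $\sigma$ ends in a Player move, it belongs to $\sigma$;
2. if Player is to move after a play $s$ with fewer than $k$ Player moves, and all prefixes of $s$ ending in a Player move belong to $\sigma$, then $sa\in\sigma$ for exactly one move $a$.

A *total strategy* is an $\infty$-strategy. This is the notion of [7], except that we omit the empty play from strategies on negative games. Finite values of $k$ are needed only for infinitary proofs.

The only $0$-strategy is $\varnothing$. Write $\sigma{\restriction}k$ for the set of plays in $\sigma$ with at most $k$ Player moves. Then $\sigma$ is a total strategy if and only if $\sigma{\restriction}k$ is a $k$-strategy for every finite $k$.

In [7], a *winning* strategy is a total strategy whose infinite plays satisfy a further condition. A total strategy with plays of bounded length satisfies it vacuously. As we prove completeness for all total strategies, we can leave winning conditions out.

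### 2.1. Connectives

Moves of compound games are tagged with the component they come from.

- The *sum* $\sum_{j\in J}G_j$ of games of a given polarity has that polarity. Its plays are the plays of the individual $G_j$. The empty sums are $\mathbf 1$ (negative) and $\mathbf 0$ (positive).
- The *merge* $G\parallel H$ has the polarity of $G$. Its plays are the alternating interleavings of a play of $G$ with a play of $H$, begun by the starter of $G$.
- The *left merge* $G\ltimes H$ consists of those plays of $G\parallel H$ that are empty or begin in $G$.
- The *repetition* $G^*$ has the polarity of $G$. Its plays are the alternating interleavings of plays in copies $G_0,G_1,\dots$ of $G$, the copies being opened in order.
- The *lift* $q.G$ has the polarity opposite to $G$. Its nonempty plays are $qs$, where $q$ is a new move and $s$ is a play of $G$. We put $\bot=q.\mathbf 0$ and $\top=q.\mathbf 1$.

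### 2.2. Isomorphisms of Games

An *isomorphism* between games of the same polarity is a bijection of plays that preserves and reflects the prefix order. It transports $k$-strategies. An isomorphism $G\cong G'$ induces $G\ltimes H\cong G'\ltimes H$ by acting on the moves in $G$.

**Proposition 2.1.** *Let $U$ be $\bot$ or $\top$. Retagging moves gives the following isomorphisms.*

- (a) $(\sum_jG_j)\ltimes H\cong\sum_j(G_j\ltimes H)$.
- (b) $G\parallel H\cong(G\ltimes H)+(H\ltimes G)$ *if $G$ and $H$ have the same polarity. Otherwise* $G\parallel H=G\ltimes H$.
- (c) $G^*\cong G\ltimes G^*$.
- (d) $U\ltimes G\cong U$ *if $U$ and $G$ have the same polarity. Otherwise* $U\ltimes G\cong q.G$.
- (e) $(U\ltimes G)\ltimes H\cong U\ltimes(G\parallel H)$ *if $U$ and $G$ have opposite polarities.*

*Proof.* For (a) and (b), classify plays by their first move.

For (c), separate copy $0$ and renumber the others. We need the moves in the other copies to alternate. In any prefix, the starter leads by $0$ or $1$ moves in each copy and also overall. Hence he leads by $0$ or $1$ in the other copies taken together.

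For (d), the participant who moves after $q$ can open $G$ exactly when its polarity is opposite to that of $U$.

For (e), use (d). On both sides the nonempty plays are $qs$, where $s$ is an alternating interleaving of plays of $G$ and $H$ begun by the starter of $G$. ∎

## 3. The Logic WS1

### 3.1. Formulas of WS1

Fix predicate symbols in complementary pairs $\phi$ (negative) and $\overline\phi$ (positive), including $=$ and $\neq$. As in the completeness theorems of [7], there are no function symbols. Negative formulas $M,N$ and positive formulas $P,Q$ are given by

$$
\begin{aligned}
M,N&::=\mathbf 1\mid\bot\mid\phi(\vec x)\mid M\mathbin{\&}N\mid M\otimes N\mid M\oslash N\mid M\lhd P\mid\forall x.N\mid{!N}\\
P,Q&::=\mathbf 0\mid\top\mid\overline\phi(\vec x)\mid P\oplus Q\mid P\mathbin{⅋}Q\mid P\lhd Q\mid P\oslash N\mid\exists x.P\mid{?P}
\end{aligned}
$$

and are taken up to renaming of bound variables.

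A *sequent* $X;\Theta\vdash\Gamma$ consists of a finite set $X$ of variables, a set $\Theta$ of positive atoms and a nonempty list $\Gamma$ of formulas, with all free variables in $X$. We call $X;\Theta$ its *context*. The first formula of $\Gamma$ is the *head*, and gives the sequent its polarity.

### 3.2. Proofs

The core rules of WS1 fall into three groups. The first is given in Table 1, where $\Delta$ is a possibly empty list and the context is unchanged unless stated. A negative conclusion has one rule, which requires all the premises shown. A positive conclusion has a separate one-premise rule for each alternative shown.

| Row | Negative conclusion | Premises | Positive conclusion | Alternatives |
|---|---|---|---|---|
| 1 | $\mathbf 1,\Delta$ | none | $\mathbf 0,\Delta$ | none |
| 2 | $M\mathbin{\&}N,\Delta$ | $M,\Delta$ and $N,\Delta$ | $P\oplus Q,\Delta$ | $P,\Delta$ or $Q,\Delta$ |
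| 3 | $M\otimes N,\Delta$ | $M,N,\Delta$ and $N,M,\Delta$ | $P\mathbin{⅋}Q,\Delta$ | $P,Q,\Delta$ or $Q,P,\Delta$ |
| 4 | $\forall x.N,\Delta$ | $N,\Delta$, adding a fresh $x$ to $X$ | $\exists x.P,\Delta$ | $P[y/x],\Delta$ for each $y\in X$ |
| 5 | $\phi(\vec x),\Delta$ | $\bot,\Delta$, adding $\overline\phi(\vec x)$ to $\Theta$ | $\overline\phi(\vec x),\Delta$ | $\top,\Delta$ if $\overline\phi(\vec x)\in\Theta$ |
| 6 | $M\oslash N,\Delta$ | $M,N,\Delta$ | $P\lhd Q,\Delta$ | $P,Q,\Delta$ |
| 7 | $M\lhd P,\Delta$ | $M,P,\Delta$ | $P\oslash N,\Delta$ | $P,N,\Delta$ |
| 8 | ${!N},\Delta$ | $N,{!N},\Delta$ | ${?P},\Delta$ | $P,{?P},\Delta$ |
| 9 | $\bot,N,\Delta$ | $\bot,\Delta$ | $\top,P,\Delta$ | $\top,\Delta$ |
| 10 | $\bot,P,Q,\Delta$ | $\bot,P\mathbin{⅋}Q,\Delta$ | $\top,M,N,\Delta$ | $\top,M\otimes N,\Delta$ |
| 11 | $\bot,P,N,\Delta$ | $\bot,P\oslash N,\Delta$ | $\top,N,P,\Delta$ | $\top,N\lhd P,\Delta$ |

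*Table 1: Rules that decompose a sequent.*

Every list matches exactly one conclusion in the table, unless it has one of the four forms $(\bot)$, $(\top)$, $(\bot,P)$, $(\top,N)$. The first of these has no rule. The others have the *move rules*, in an arbitrary fixed context:

$$
\mathsf P_\top\ \frac{}{\vdash\top}\qquad
\mathsf P_\bot^+\ \frac{\vdash P}{\vdash\bot,P}\qquad
\mathsf P_\top^-\ \frac{\vdash N}{\vdash\top,N}
$$

Finally there are the *equality rules*, the second of which is called *matching*:

$$
\mathsf P_{\neq}\ \frac{}{X;\Theta,x\neq x\vdash\Gamma}\qquad
\mathsf P_{\mathsf{ma}}^{x,y,z}\ \frac{(X;\Theta\vdash\Gamma)[z/x,z/y]\qquad X;\Theta,x\neq y\vdash\Gamma}{X;\Theta\vdash\Gamma}
$$

Proofs record the names of their rules, so different alternatives give different proofs even when their premises coincide.

Call $\Theta$ *lean* if, for $x,y\in X$, it contains $x\neq y$ exactly when $x$ and $y$ are distinct variables. Fix a well-ordering of the variables.

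**Definition.** An instance of a core rule is *analytic* if it is the kind permitted by the context of its conclusion:

- if $\Theta$ contains some $x\neq x$, the rule $\mathsf P_{\neq}$;
- if $\Theta$ is lean, a rule of Table 1 or a move rule;
- otherwise, $\mathsf P_{\mathsf{ma}}^{x,y,z}$, where $(x,y)$ is the least pair of distinct variables of $X$ with $(x\neq y)\notin\Theta$, and $z$ is the least fresh variable.

An *analytic proof* is a finite proof made of such instances.

We also take the fresh variable in row 4 to be the least one, so that proofs do not differ merely in its name.

## 4. Semantics of WS1

### 4.1. Semantics of Sequents

A *model* $m=(L,v)$ of $X;\Theta$ is a set $L$ with an interpretation of the predicates, together with a valuation $v:X\to L$ that makes $\Theta$ true. The symbol $=$ denotes identity, and $\overline\phi$ denotes the complement of $\phi$. As in [7], $L$ may be empty.

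A *morphism* $f:(L,v)\to(L',v')$ is a function $L\to L'$ that preserves the positive predicates and satisfies $fv=v'$. It is injective, since $\neq$ is positive.

A formula $A$ denotes a game $A_m$ in each model $m$, following [7, §3.1.1].

- Units denote the games of the same name.
- The connectives $\&$ and $\oplus$ denote sums, $\otimes$ and $⅋$ denote merges, $\oslash$ and $\lhd$ denote left merges, and $!$ and $?$ denote repetitions.
- Both $\forall x.A$ and $\exists x.A$ denote $\sum_{l\in L}A_{m[x\mapsto l]}$.
- If $\overline\phi(\vec x)$ is true in $m$, then $\phi(\vec x)$ denotes $\bot$ and $\overline\phi(\vec x)$ denotes $\top$. Otherwise they denote $\mathbf 1$ and $\mathbf 0$.

The game $S_m$ of a sequent $S$ is obtained by reading its commas as $\ltimes$, associated to the left.

A morphism $f:m\to m'$ sends a play $s$ of $S_m$ to a play $fs$ of $S_{m'}$, by replacing each quantifier tag $l$ with $f(l)$. That $fs$ is a play follows by induction on formulas. At atoms we use preservation of positive predicates. At quantifiers we use that $f$ is also a morphism $m[x\mapsto l]\to m'[x\mapsto f(l)]$.

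**Proposition 4.1.** *If $S$ is a conclusion in Table 1, then*

$$S_m\cong\sum_{j\in J(m)}G_{m,j},$$

*with the following indices and summands.*

| Rows | $J(m)$ | $G_{m,j}$ |
|---|---|---|
| 1 | $\varnothing$ | |
| 2, 3 | $\{1,2\}$ | the game at $m$ of the $j$th list shown |
| 4 | $L$ | $(A,\Delta)_{m[x\mapsto j]}$, where $A$ is the quantified formula |
| 5 | $\{*\}$ if $m\models\overline\phi(\vec x)$, otherwise $\varnothing$ | the game at $m$ of the list shown |
| 6–11 | $\{*\}$ | the game at $m$ of the list shown |

*Under these isomorphisms, $f:m\to m'$ sends a play $s$ of $G_{m,j}$ to the play $fs$ of $G_{m',fj}$. Here $fj$ means $f(j)$ in row 4, and $j$ in the other rows.*

*Proof.* First let $\Delta$ be empty. Rows 1, 2 and 4–7 hold by definition. Rows 3, 8 and 9 are parts (b), (c) and (d) of Proposition 2.1. Rows 10 and 11 are part (e), together with (b) for row 11. Now append the formulas of $\Delta$ one at a time using (a); in row 4, $x$ is not free in them. All these isomorphisms rearrange tags without inspecting elements of $L$, so they commute with $f$. ∎

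### 4.2. Uniform Strategies

**Definition.** A family $\sigma=(\sigma_m)$ of $k$-strategies on the games $S_m$ is *uniform* if

$$f\sigma_m\subseteq\sigma_{m'}\quad\text{for every morphism }f:m\to m'.$$

We write $T_k(S)$ for the collection of uniform families. A family is *bounded* if there is a bound on the length of its plays.

This is the lax naturality condition of [7, §6.1]. There $f$ induces a copycat strategy $i_f$ along $s\mapsto fs$. The condition reads $i_f\circ\sigma_m\subseteq\sigma_{m'}$ for negative sequents, and $\sigma_m\subseteq\sigma_{m'}\circ i_f$ for positive ones. These composites are respectively the direct and inverse image under $f$, so both conditions amount to the one displayed.

### 4.3. Semantics of Proofs

Each rule $r$ acts on families of sets of plays. It takes a family $\tau_i$ for each premise to a family $\sigma=r(\tau_1,\dots,\tau_n)$ for its conclusion.

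- **Negative rules of Table 1.** The pairs $(m,j)$ with $j\in J(m)$ are exactly the models of the premises. The pair stands for $m$ as a model of the $j$th premise in rows 2 and 3, for $m[x\mapsto j]$ in row 4, and for $m$ in rows 5–11. The summand $G_{m,j}$ is the game of that premise in that model. We obtain $\sigma_m$ by placing the given set of plays in each summand.
- **Positive rules of Table 1.** The rule names one index in each $J(m)$: it is $1$ or $2$ in rows 2 and 3, $v(y)$ in row 4, and $*$ in rows 5–11. That summand is the game of the premise at $m$. We obtain $\sigma_m$ by placing $\tau_m$ in it.
- **Move rules.** For $\mathsf P_\top$, $\mathsf P_\bot^+$ and $\mathsf P_\top^-$, the set $\sigma_m$ is respectively $\{q\}$, $q\tau_m$ and $\{q\}\cup q\tau_m$. Here we use Proposition 2.1(d).
- **Equality rules.** The conclusion of $\mathsf P_{\neq}$ has no models, and receives the empty family. Matching uses its first premise, with $z\mapsto v(x)$, when $v(x)=v(y)$. It uses its second premise otherwise.

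These operations define the denotation $[\![p]\!]$ of a proof by recursion. They are the clauses of [7, §3.2.1], written in terms of plays. The categorical form of those clauses uses pairing, projection, currying and composition with copycat isomorphisms, which merely retags plays. In the notation of [7], parts (a)–(e) of Proposition 2.1 correspond to $\mathsf{dist}$, $\mathsf{dec}$, $\alpha$, $\mathsf{abs}$, and $\mathsf{pasc}$ together with $\mathsf{lfe}$.

## 5. Full Completeness

The main result is Theorem 7.1 of [7].

**Theorem 5.1.** *If $\sigma$ is a bounded uniform winning strategy on a sequent $S$, then exactly one analytic proof $p$ of $S$ satisfies $[\![p]\!]=\sigma$.*

### 5.1. The Initial Model

**Lemma 5.2.** *Let $\Theta$ be lean. Let $m_0$ have carrier $X$ and the identity valuation, and make a positive atom true exactly when it belongs to $\Theta$. Then $m_0$ is a model of $X;\Theta$, and for every model $m=(L,v)$ the valuation $v$ is a morphism $m_0\to m$.*

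*Proof.* Leanness says precisely that $\neq$ denotes inequality in $m_0$. The map $v$ preserves positive predicates because $m$ satisfies $\Theta$, and it evidently respects the valuations. ∎

### 5.2. Inversion of Rules

For a rule $r$ and $k\geq1$, put $k_r=k-1$ if $r$ is $\mathsf P_\top^-$, and $k_r=k$ otherwise. As usual $\infty-1=\infty$.

**Proposition 5.3.** *For every sequent $S$ and $1\leq k\leq\infty$, the operations of Section 4.3 give a bijection*

$$\coprod_{r}\ T_{k_r}(S_1)\times\dots\times T_{k_r}(S_n)\ \longrightarrow\ T_k(S),$$

*where $r$ ranges over the analytic rule instances concluding $S$, and $S_1,\dots,S_n$ are the premises of $r$.*

*Proof.* Suppose first that $\Theta$ is not lean, so that there is exactly one analytic rule. If it is $\mathsf P_{\neq}$, there are no models and both sides are singletons. If it is matching, the models of $S$ divide into those with $v(x)=v(y)$ and those with $v(x)\neq v(y)$. These are the models of the two premises, with the same games and morphisms. Since morphisms are injective and respect valuations, none passes between the two classes. A uniform family for $S$ is therefore a pair of uniform families for the premises.

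Now let $\Theta$ be lean. There are three cases.

*Negative conclusions in Table 1.* A $k$-strategy on a negative sum consists of an arbitrary $k$-strategy on each summand. By Proposition 4.1, a family for $S$ is thus a family indexed by the pairs $(m,j)$, that is, a family for each premise. A morphism $(m,j)\to(m',j')$ between models of a premise is exactly a morphism $f:m\to m'$ with $fj=j'$. So the family for $S$ is uniform if and only if those for the premises are.

*Positive conclusions in Table 1.* The rules concluding $S$ correspond exactly to the elements of $J(m_0)$. Indeed, this set is empty in row 1, is $\{1,2\}$ in rows 2 and 3, and is $X$ in row 4. In row 5 it is $\{*\}$ if $\overline\phi(\vec x)\in\Theta$ and empty otherwise, and in the remaining rows it is $\{*\}$. The rule corresponding to $j$ names the index $vj$ in the model $(L,v)$.

For $k\geq1$, a $k$-strategy on a positive sum has exactly one opening move. It therefore consists of a choice of summand and an arbitrary $k$-strategy on that summand. Given $\sigma\in T_k(S)$, let $j$ be the summand chosen at $m_0$. Uniformity along $v:m_0\to m$ sends the opening move of $\sigma_{m_0}$ to that of $\sigma_m$, so the summand chosen at $m$ is $vj$. Hence $\sigma$ arises from rule $j$, and from no other, applied to a unique family $\tau$ of $k$-strategies.

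Finally, every morphism $f:(L,v)\to(L',v')$ satisfies $f(vj)=v'j$. So for any family $\tau$, the result of applying rule $j$ is uniform if and only if $\tau$ is.

*The four remaining forms.* The game $\bot$ has no $k$-strategy. As the model $m_0$ exists, both sides are empty for $\vdash\bot$. The game $\top$ has just the $k$-strategy $\{q\}$, so both sides are singletons for $\vdash\top$. The $k$-strategies on $(\bot,P)_m$ are the sets $q\tau$, for $\tau$ a $k$-strategy on $P_m$. Those on $(\top,N)_m$ are the sets $\{q\}\cup q\tau$, for $\tau$ a $(k-1)$-strategy on $N_m$. Morphisms fix $q$, so in both cases uniformity is preserved and reflected. ∎

### 5.3. Termination

Write $S\succ S'$ if $S'$ is a premise of an analytic rule, other than $\mathsf P_\top^-$, that concludes $S$.

**Lemma 5.4.** *There is no infinite chain $S_0\succ S_1\succ\cdots$.*

*Proof.* Along a chain, polarity changes only at $\mathsf P_\bot^+$, from negative to positive. That rule therefore occurs at most once.

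Measure a formula by its number of connectives, quantifiers and atoms, not counting units. Rows 2–8 make the head smaller. Rows 9–11 keep the head and shorten the list. Matching changes neither the size of the head nor the length of the list. An infinite chain would thus eventually consist of matching steps alone. But each such step either makes $X$ smaller, or keeps $X$ and supplies one of the finitely many inequations missing from $\Theta$. ∎

### 5.4. Existence and Uniqueness

*Proof of Theorem 5.1.* We use Proposition 5.3 with $k=\infty$. In particular it shows that all analytic proofs denote uniform total strategies.

We prove the claim for every $\sigma\in T_\infty(S)$ whose plays have at most $b$ Player moves. The induction is on $b$ and, for fixed $b$, along $\succ$.

There is exactly one way to write $\sigma=r(\tau_1,\dots,\tau_n)$ with $r$ analytic and $\tau_i\in T_\infty(S_i)$. So an analytic proof denotes $\sigma$ if and only if its last rule is $r$ and its immediate subproofs denote $\tau_1,\dots,\tau_n$.

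Each play of $\tau_i$ reappears in $\sigma$, retagged or prefixed by $q$, so the bound $b$ applies to $\tau_i$. If $r$ is not $\mathsf P_\top^-$, then $S\succ S_i$. If it is, then $\sigma_{m_0}$ contains the Player move $q$, so $b\geq1$, and the bound $b-1$ applies to $\tau_1$. Either way, the induction hypothesis gives exactly one analytic proof denoting each $\tau_i$. ∎

**Remark.** The theorem also holds if the bound is allowed to depend on the model. A play $s\in\sigma_m$ is a play in the finite submodel $n$ formed by the values of $X$ and the elements occurring in $s$. Since $\sigma_n$ is total and contained in $\sigma_m$, induction along $s$ gives $s\in\sigma_n$. Now $n$ maps into a countably infinite model in which every positive predicate except $\neq$ holds everywhere. Up to isomorphism there is at most one such model for each partition of $X$. The largest of these finitely many bounds therefore applies to all of $\sigma$.

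### 5.5. Infinitary Analytic Proofs

An *infinitary analytic proof* is a possibly infinite tree of analytic rule instances. We approximate such trees as follows.

**Definition.** The only *$0$-proof* of $S$ is an open leaf labelled $S$. It denotes the family of empty sets. For finite $k\geq1$, a *$k$-proof* of $S$ is an analytic rule $r$ concluding $S$, together with a $k_r$-proof of each premise.

By Lemma 5.4, this recursion on $k$ and $\succ$ is well founded. So $k$-proofs are finite trees, and Section 4.3 gives them denotations.

An infinitary proof $p$ has a *truncation* $p{\restriction}k$, which is a $k$-proof: on each branch, leave open the premise of the $k$th occurrence of $\mathsf P_\top^-$, or the root if $k=0$. A $(k+1)$-proof is truncated in the same way. We set

$$[\![p]\!]=\bigcup_k\,[\![p{\restriction}k]\!].$$

In [7, §7.6] the union is over all finite approximations of $p$. The result is the same, because the rule operations are monotone and each finite approximation lies within some $p{\restriction}k$.

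**Theorem 5.5.** *For every sequent $S$, the map $p\mapsto[\![p]\!]$ is a bijection from the infinitary analytic proofs of $S$ to the uniform total strategies on $S$.*

*Proof.* For finite $k$, denotation is a bijection from the $k$-proofs of $S$ to $T_k(S)$. When $k=0$, both are singletons. When $k\geq1$, the $k$-proofs satisfy by definition the recursion that Proposition 5.3 gives for $T_k$. The claim follows by induction on $k$ and $\succ$.

The clauses of Section 4.3 give, for $k\geq1$,

$$r(\tau_1,\dots,\tau_n){\restriction}k=r(\tau_1{\restriction}k_r,\dots,\tau_n{\restriction}k_r).$$

By the same induction, $[\![p{\restriction}k]\!]=[\![p]\!]{\restriction}k$ for every $(k+1)$-proof $p$. Thus the bijections commute with truncation.

By truncation and union, infinitary proofs correspond exactly to sequences $(p_k)$ of $k$-proofs with $p_{k+1}{\restriction}k=p_k$. Likewise, uniform total strategies correspond exactly to sequences of $\sigma_k\in T_k(S)$ with $\sigma_{k+1}{\restriction}k=\sigma_k$. The bijections match the two kinds of sequence, and the resulting map is $p\mapsto[\![p]\!]$. ∎

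The normalisation results of [7] follow. Proofs in the full logic, including those with cut, are interpreted there as uniform winning strategies. Each thus has the same denotation as exactly one infinitary analytic proof. By Theorem 5.1, this normal form is finite when the strategy is bounded, as it always is for a sequent without exponentials.

## 6. Further Directions

Lemma 5.2 shows where function symbols would cause difficulty. With a unary symbol $g$, no model maps both into one where $g(x)=x$ and into one where $g(x)\neq x$, so a lean context need not have an initial model. Extending the theorem would call for equality rules on terms. It would also be useful to describe, by a condition on infinite branches, which of the proofs in Theorem 5.5 denote winning strategies.
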